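\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{construction}{Construction}[section]

\title{A degree-sum analog of Dirac's Theorem\\ for long cycles in $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a longest cycle in a $k$-connected $n$-vertex graph $G$, and let $\sigma_j$ be the least degree sum of $j$ independent vertices. Bondy conjectured in 1980 that $\sigma_{k+1}<n+k(k-1)$ if $G-C$ contains a path on $k$ vertices. The degree-sum form of a conjecture of Jung states that $|C|\geq \sigma_k-k(k-2)$ if $G-C$ contains a path on $k-1$ vertices. We prove both inequalities, for all $k\geq 3$ and all $n$, when $G-C$ contains a cycle of length at least $2k-2$ or a path on $10^5k\ln k$ vertices. The inequalities are exact. The path we require is longer than the conjectured one by a logarithmic factor.
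\end{abstract}

\section{Introduction and Results}

\subsection{Terminology and known results on minimum degree}

All graphs are finite and simple unless we say otherwise. For a path or a cycle $Q$, we write $|Q|$ for its number of vertices. Its \emph{length} is its number of edges. We write $\delta$ for the minimum degree, and $G-C$ for the graph left after deleting the vertices of $C$.

Lower bounds on the length of a longest cycle go back to the following result.

\begin{thm}[Dirac~\cite{D}]\label{dirac}
If $C$ is a longest cycle in a $2$-connected graph $G$ and $G-C$ is nonempty, then $|C|\geq 2\delta$.
\end{thm}

Kostochka, Luo and McCourt~\cite{KLM} proved an exact analog of Theorem~\ref{dirac} for Berge cycles in hypergraphs. In both settings, higher connectivity alone does not improve the bound. For graphs, Jung~\cite{J} conjectured that it does once $G-C$ contains a long enough path. The strongest result on this that we can cite is recent.

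\begin{thm}[Ma, Ning and Zhao~\cite{MNZ}]\label{mnz}
Let $k\geq2$, and let $C$ be a longest cycle in a $k$-connected $n$-vertex graph $G$.
\begin{enumerate}
\item[(a)] If $\delta\geq 6k$ and $G-C$ contains a path on $k-1$ vertices, then $|C|\geq k(\delta-k+2)$.
\item[(b)] If $n\geq 5k^2+7k$ and $G-C$ contains a path on $k$ vertices, then $(k+1)\delta<n+k(k-1)$.
\end{enumerate}
\end{thm}

Nikoghosyan~\cite{N1} had earlier obtained the same conclusions when $G-C$ contains a cycle of the corresponding order.

\subsection{Terminology and known results on degree sums}

Let $\sigma_j=\sigma_j(G)$ be the least sum of the degrees of $j$ pairwise nonadjacent vertices. We set $\sigma_j=\infty$ if there are no such vertices. Since $\sigma_j\geq j\delta$, the next two conjectures strengthen the two parts of Theorem~\ref{mnz}. In both, $C$ is a longest cycle in a $k$-connected $n$-vertex graph $G$.

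\begin{conj}[Bondy~\cite{B}]\label{cB}
If $G-C$ contains a path on $k$ vertices, then
\begin{equation}\label{eB}
\sigma_{k+1}\leq n+k(k-1)-1.
\end{equation}
\end{conj}

\begin{conj}[degree-sum form of Jung's conjecture, see~\cite{N2}]\label{cJ}
If $G-C$ contains a path on $k-1$ vertices, then
\begin{equation}\label{eJ}
|C|\geq \sigma_k-k(k-2).
\end{equation}
\end{conj}

Conjecture~\ref{cB} was proved for $k=1,2,3$ by Ore~\cite{O}, Bondy~\cite{B} and Zou~\cite{Z}, respectively. Bondy~\cite{B} also proved a version with strong assumptions on the connectivity of $G-C$. Fraisse~\cite{F} showed that if~\eqref{eB} fails, then \emph{some} cycle, not necessarily a longest one, leaves only components with fewer than $k$ vertices.

For $k=2$, Conjecture~\ref{cJ} is a theorem of Bondy, Bermond and Linial (see~\cite{N2}). Fraisse and Jung~\cite{FJ} proved it for $k=3$, and Chiba, Tsugaki and Yamashita~\cite{CTY} for $k=4$.

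The proof of Theorem~\ref{mnz} uses only the degrees of the vertices in one component of $G-C$. That is not enough for degree sums, because such a component may consist of vertices of small degree and have small independence number.

\subsection{Our results}

We prove both conjectures up to a logarithmic factor in the length of the path.

\begin{thm}\label{main}
Let $k\geq 3$, and let $C$ be a longest cycle in a $k$-connected $n$-vertex graph $G$. If $G-C$ contains a path on at least $10^5k\ln k$ vertices, then~\eqref{eB} and~\eqref{eJ} hold.
\end{thm}

There is no restriction on $n$ or on the degrees, and we have not optimized the constant. The first construction below shows that neither inequality can be improved, however long the path is. The second shows that the logarithmic factor is all that could be saved, apart from a constant.

\begin{construction}
Join $K_k$ completely to $k+1$ disjoint copies of $K_t$. A longest cycle has $k(t+1)$ vertices and misses one copy of $K_t$. Also $\sigma_j=j(t+k-1)$ for $j\leq k+1$. So both~\eqref{eB} and~\eqref{eJ} hold with equality for every $t$.
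\end{construction}

\begin{construction}
For $m>k\geq3$, join $K_m$ completely to $m+1$ disjoint copies of $K_t$. A longest cycle misses one copy of $K_t$. Inequality~\eqref{eB} fails if $t=k-1$, and~\eqref{eJ} fails if $t=k-2$.
\end{construction}

The \emph{codiameter} of a graph with at least two vertices is the largest $q$ such that any two distinct vertices are joined by a path of length at least $q$. In terms of this parameter no logarithm is needed.

\begin{thm}\label{codiam}
Let $k\geq 2$, and let $C$ be a longest cycle in a $k$-connected $n$-vertex graph $G$. Suppose $G-C$ has a subgraph with at least $k+1$ vertices and codiameter at least $k-1$. Then~\eqref{eB} and~\eqref{eJ} hold. In particular, they hold if $k\geq3$ and $G-C$ contains a cycle of length at least $2k-2$.
\end{thm}

Theorem~\ref{main} also yields a bound for longest paths.

\begin{coro}\label{paths}
Let $k\geq2$, and let $W$ be a longest path in a $k$-connected graph $G$. If $G-W$ contains a path on at least $10^5(k+1)\ln(k+1)$ vertices, then $|W|\geq\sigma_{k+1}-k^2+k+1$.
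\end{coro}

\medskip
{\bf Remark 1.} We do not prove Conjectures~\ref{cB} and~\ref{cJ} in full. Our results leave open the case where the longest path in $G-C$ has between $k-1$ and $10^5k\ln k$ vertices and Theorem~\ref{codiam} does not apply. The logarithm enters only through a harmonic sum in Lemma~\ref{count}.

\medskip
{\bf Remark 2.} Inequality~\eqref{eB} in Theorem~\ref{codiam} is close to Bondy's partial result, and its proof is a classical count in the style of~\cite{B,F}. We include it because Theorem~\ref{main} depends on it.

\subsection{Outline of the paper}

Our setup resembles the lollipop method of~\cite{KLM}. There, a well-chosen path hangs from a longest cycle. The neighbors of its two possible ends must lie far apart on the cycle, and this bounds their degrees. We hang about $k$ paths from the cycle at once and compare the neighborhoods of all their ends. The new difficulty is that the spacing condition then holds in one direction only. To place the paths we use the insertible vertices of Zhang~\cite{Zh} and Ainouche~\cite{A}.

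Section~\ref{short} derives Corollary~\ref{paths} and collects some tools. Section~\ref{setup} defines the lollipops and proves the one-sided spacing condition. Theorem~\ref{codiam} is proved in Section~\ref{robust}. In Section~\ref{teeth} we find well-separated connections between $C$ and a long path. Section~\ref{counting} shows that one-sided spacing suffices for such connections, by an argument that resembles the use of stack distances in the analysis of paging. Section~\ref{finish} completes the proof of Theorem~\ref{main}.

\section{Short proofs}\label{short}

\subsection{Proof of Corollary~\ref{paths}}

\begin{proof}
Add a new vertex adjacent to all vertices of $G$. The new graph is $(k+1)$-connected, and $W$ together with the new vertex forms a longest cycle in it. Its value of $\sigma_{k+1}$ is $\sigma_{k+1}(G)+k+1$. By Theorem~\ref{main},
$|W|+1\geq\sigma_{k+1}(G)+k+1-(k+1)(k-1)$.
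\end{proof}

\subsection{Two known results and a lemma on components}

Besides the theorems of Menger and K\"onig, we quote two results. The second sharpens a theorem of Bondy and Locke~\cite{BL}.

\begin{thm}[Bondy and Jackson~\cite{BJ}]\label{bj}
Let $B$ be a $2$-connected graph with at least $4$ vertices. If all vertices of $B$ but at most one have degree at least $d$, then $B$ has codiameter at least $d$.
\end{thm}

\begin{thm}[Ma, Ning and Zhao~{\cite[Section 4]{MNZ2}}]\label{three}
Suppose vertices $a,b$ of a multigraph are joined by three internally disjoint paths. Then for every $a,b$-path $P$, some cycle through $a$ and $b$ contains at least one sixth of the edges of $P$.
\end{thm}

\begin{lemma}\label{tip}
Let $F$ be a connected graph and $v\in V(F)$. There is a vertex $y$ such that, with $d=d_F(y)$, some $v,y$-path has at least $d+1$ vertices. Moreover, $y$ can be chosen so that either $d=0$ or $F$ has a subgraph of codiameter at least $d$.
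\end{lemma}

\begin{proof}
We may assume $F\neq K_1$. If $F$ is a block, let $B=F$ and $b=v$. Otherwise, choose an end-block $B$ with cut vertex $b$ such that $v\notin V(B)-b$. In both cases some $v,b$-path meets $B$ only in $b$, and the vertices of $B-b$ have all their neighbors in $B$.

Let $y$ be a vertex of $B-b$ of least degree $d$. Then $B$ has codiameter at least $d$. This is clear if $B$ is $K_2$ or $K_3$, and follows from Theorem~\ref{bj} otherwise. Extend the $v,b$-path by a longest $b,y$-path in $B$.
\end{proof}

\section{Setup and simple properties of lollipops}\label{setup}

\subsection{Notation and setup}

Let $C$ be a longest cycle in $G$, with a fixed orientation, and let $H$ be a component of $G-C$. We write $x^+$ for the successor of $x$, and $C[a,b]$ for the path along $C$ from $a$ forward to $b$. A round bracket means that the corresponding end is omitted.

A \emph{link} is a path with distinct ends on $C$ and no inner vertex on $C$. We say that its ends are \emph{linked}. Since $C$ is longest,
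\begin{equation}\label{link}
\mbox{\emph{a link between $w$ and $w'$ has at most $|C(w,w')|$ inner vertices.}}
\end{equation}
Let $g(w,w')$ be the largest number of inner vertices of a link between $w$ and $w'$ through $H$. We set $g(w,w')=0$ if there is no such link.

Fix $m\geq2$ vertices $x_1,\dots,x_m$, in this order on $C$, each with a neighbor in $H$. Indices are taken modulo $m$. A vertex $z\in C(x_i,x_{i+1})$ is \emph{insertible} if it is adjacent to both ends of an edge of $C[x_{i+1},x_i]$. For each insertible $z$ we fix one such edge $e(z)$.

Suppose $R$ is a path of insertible vertices, and $Q$ is a cycle that is disjoint from $R$ and contains $e(z)$ for all $z\in R$. Then $R$ can be \emph{inserted} into $Q$, as follows. Let $z$ be the first vertex of $R$, and let $z'$ be the last vertex of $R$ with $e(z')=e(z)$. Replace $e(z)$ by a detour through the part of $R$ from $z$ to $z'$, and repeat with the rest of $R$. The result is a cycle on $V(Q)\cup V(R)$. It keeps all edges of $Q$ other than the edges $e(z)$, $z\in R$.

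\subsection{Simple properties of insertible vertices}

The next two claims are standard when $g$ is replaced by $1$. We give proofs because we need the stronger form.

\begin{claim}\label{one}
Each $C(x_i,x_{i+1})$ contains a vertex that is not insertible. Let $z_i$ be the first one, and let $A_i=C(x_i,z_i]$.
\begin{enumerate}
\item[(a)] No vertex of $A_i$ has a neighbor in $H$.
\item[(b)] If $a\in A_i$ is linked to $w'\in C(a,x_i]$, and $w\in C(a,w')$, then $|C(w,w')|\geq g(w,x_i)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $u$ be the first vertex of $C(x_i,x_{i+1}]$ with a neighbor in $H$. A link through $H$ closes $C[u,x_i]$ to a cycle. If all vertices of $C(x_i,u)$ were insertible, then inserting them would give a cycle longer than $C$. So $z_i$ exists and precedes $u$. This proves (a).

Take a counterexample to (b) with $a$ as early as possible. Go from $x_i$ through $H$ to $w$, using $g(w,x_i)$ vertices of $H$. Continue backward along $C$ to $a$, along the link to $w'$, and forward along $C$ to $x_i$. By (a), this is a cycle.

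Let $z\in C(x_i,a)$. If $e(z)=tt^+$ lies in $C[w,w']$, then $z,w,t^+$ form an earlier counterexample. So the new cycle contains $e(z)$, and we can insert $C(x_i,a)$. The result has at least $|C|-|C(w,w')|+g(w,x_i)>|C|$ vertices, a contradiction.
\end{proof}

\begin{claim}\label{two}
Let $i\neq j$, $a\in A_i$ and $b\in A_j$.
\begin{enumerate}
\item[(a)] The vertices $a$ and $b$ are not linked.
\item[(b)] Suppose $w$ precedes $w'$ on $C(a,x_j]$, $b$ is linked to $w$, and $a$ is linked to $w'$. Then $|C(w,w')|\geq g(x_i,x_j)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $R=C(x_i,a)$ and $R'=C(x_j,b)$. Take a counterexample to (a) or (b) with $|R|+|R'|$ minimum.

By minimality, no vertex of $R$ has a neighbor in $C(x_j,b]$, and no vertex of $R'$ has a neighbor in $C(x_i,a]$. So for $z\in R\cup R'$, the edge $e(z)$ lies in $C[a,x_j]$ or in $C[b,x_i]$. Moreover, $e(z)\neq e(z')$ for $z\in R$ and $z'\in R'$. Otherwise the two ends of this edge would give a smaller counterexample to (b), possibly with $i$ and $j$ interchanged, because $g(x_i,x_j)\geq 1$.

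Let $L$ be a link between $x_i$ and $x_j$ through $H$ with $g(x_i,x_j)$ inner vertices. By Claim~\ref{one}(a), links starting at $a$ or $b$ avoid $H$. If $a$ and $b$ are linked, then this link, $L$, $C[a,x_j]$ and $C[b,x_i]$ form a cycle. Inserting $R$ and then $R'$ gives a cycle longer than $C$.

So $a$ and $b$ are not linked, and (b) fails. In particular, the two links in (b) are disjoint. Together with $L$, $C[w',x_j]$, $C[a,w]$ and $C[b,x_i]$, they form a cycle. Suppose $e(z)=tt^+$ lies in $C[w,w']$ for some $z\in R\cup R'$. If $z\in R$, replace $a,w'$ by $z,t^+$. If $z\in R'$, replace $b,w$ by $z,t$. Either way we get a smaller counterexample. Hence we can insert $R$ and $R'$. The resulting cycle has at least $|C|-|C(w,w')|+g(x_i,x_j)>|C|$ vertices, a contradiction.
\end{proof}

\subsection{Lollipops and their tips}

A \emph{lollipop at $x_i$} consists of $C$ and a path that starts at a vertex $a_i\in A_i$ and has no other vertex on $C$. We call $a_i$ the \emph{base} and the other end $y_i$ the \emph{tip}. We allow $y_i=a_i$. Let $d_i$ be the number of neighbors of $y_i$ outside $C$.

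We choose a \emph{best lollipop} with a given base $a_i$ as follows. If $a_i$ has no neighbor outside $C$, then $y_i=a_i$ and $d_i=0$. Otherwise, apply Lemma~\ref{tip} to a neighbor of $a_i$ outside $C$ and its component in $G-C$. In this case the path of the lollipop has at least $d_i+1$ vertices outside $C$. In both cases,
\begin{equation}\label{best}
\mbox{\emph{either $d_i=0$ or $G-C$ has a subgraph of codiameter at least $d_i$.}}
\end{equation}

Fix a lollipop at each $x_i$, not necessarily a best one. By Claims~\ref{one}(a) and~\ref{two}(a), the tips are distinct and pairwise nonadjacent, and they neither lie in $H$ nor have neighbors in $H$.

The \emph{probes} are the $m$ tips together with some chosen vertices of $H$. The \emph{port} of the tip $y_i$ is the set of neighbors of $x_i$ in $H$. The port of a probe $y\in V(H)$ is $\{y\}$. For two probes $y,y'$, let $\gamma(y,y')$ be the largest number of vertices of a path in $H$ with one end in each of their ports.

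The \emph{$i$th segment} is $C(x_i,x_{i+1}]$. We identify its vertices with $1,\dots,\ell_i$ in their order on $C$, and we give $x_i$ the number $0$. Note that $\sum_i\ell_i=|C|$. A \emph{hit} on this segment is a pair $(w,y)$ such that $1\leq w\leq\ell_i$ and $y$ is a probe adjacent to $w$. On the $i$th segment, the tip $y_{i-r}$ has \emph{rank} $r$, for $0\leq r<m$. The probes in $H$ have ranks $m,m+1,\dots$ in some fixed order.

\begin{claim}\label{descent}
Let $(w,y)$ be a hit on the $i$th segment with $y\neq y_i$.
\begin{enumerate}
\item[(a)] $w\notin A_i$ and $w\geq\gamma(y_i,y)+1$.
\item[(b)] If $(w',y')$ is a hit on the same segment, $w'>w$, and $y'$ has smaller rank than $y$, then $w'-w\geq\gamma(y,y')+1$.
\end{enumerate}
\end{claim}

\begin{proof}
If a tip $y_j$ is adjacent to a vertex of $C-a_j$, then $a_j$ is linked to that vertex. So $w\notin A_i$ by Claims~\ref{one}(a) and~\ref{two}(a). If $y\in V(H)$, the inequality in (a) follows from~\eqref{link}. If $y=y_j$, it follows from Claim~\ref{one}(b), applied to $a_j$ with $x_i$ and $w$ in the roles of $w$ and $w'$.

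For (b), if $y'\in V(H)$, then also $y\in V(H)$, and we use~\eqref{link}. So let $y'=y_j$. As $w$ and $w'$ come after $A_i$, the base $a_j$ is linked to $w'$, and $w$ precedes $w'$ on $C(a_j,x_j]$. If $y\in V(H)$, apply Claim~\ref{one}(b). If $y=y_p$, then $w$ and $w'$ lie on $C(a_j,x_p]$, because $y_p$ has the larger rank. Apply Claim~\ref{two}(b).
\end{proof}

\section{Subgraphs of large codiameter force both bounds}\label{robust}

\begin{proof}[Proof of Theorem~\ref{codiam}]
Let $B$ be any subgraph of $G-C$ of codiameter $q\geq k-1$, and let $H$ be the component containing it. Both $B$ and $C$ have at least $k$ vertices, so there are $k$ disjoint paths from $B$ to $C$, each meeting $B$ and $C$ only in its ends. Let $x_1,\dots,x_k$ be their ends on $C$. We use lollipops with bases $a_i=x_i^+$. Then $\gamma(y_i,y_j)\geq q+1\geq k$ for $i\neq j$.

Define the \emph{slot} of a hit $(w,y)$ as $w$ plus the rank of $y$. Suppose there are at most $k+1$ probes and $\gamma\geq k$ for every pair of them. Then
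\begin{equation}\label{slots}
\mbox{\emph{distinct hits on the same segment have distinct slots.}}
\end{equation}
Indeed, if two hits $(w,y)$ and $(w',y')$ with $w<w'$ had the same slot, then $y'$ would have the smaller rank and $w'-w\leq k$. This contradicts Claim~\ref{descent}(b).

\medskip
{\bf Proof of~\eqref{eB}.} Let $B$ be the subgraph given by the theorem, and let $y_i=x_i^+$. As $B$ has at least $k+1$ vertices, some $h\in V(B)$ lies on none of the $k$ paths. We use $h$ as an extra probe. Then $\gamma(h,y_i)\geq k$ for all $i$, and the $k+1$ probes are independent.

No probe is adjacent to $x_i^+$, so all slots on the $i$th segment lie in $\{2,\dots,\ell_i+k\}$. By~\eqref{slots}, the total number of hits is at most $|C|+k(k-1)$. By Claims~\ref{one}(a) and~\ref{two}(a), the neighborhoods of the probes in $G-C$ are disjoint, and none of them contains $h$. So the degree sum of the probes is at most $|C|+k(k-1)+(n-|C|-1)$.

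\medskip
{\bf Proof of~\eqref{eJ}.} Now choose $B$ with the largest codiameter $q$ among all subgraphs of $G-C$. Let the probes be the tips of best lollipops. By~\eqref{best}, $d_i\leq q$. We claim that the number of hits on the $i$th segment, plus $d_i$, is at most $\ell_i+k-2$. Summing this over $i$ gives $\sum_i d(y_i)\leq|C|+k(k-2)$, as required.

All slots on the segment lie in $\{1,\dots,\ell_i+k-1\}$. By Claim~\ref{descent}(a), a hit of a probe other than $y_i$ has slot at least $q+3$. If $y_i=x_i^+$, then $d_i=0$ and slot $1$ is unused, so we are done by~\eqref{slots}.

Otherwise, a hit $(w,y_i)$ with $w\geq2$ yields a link from $x_i^+$ to $w$ with at least $d_i+1$ inner vertices. By~\eqref{link}, $w\geq d_i+3$. Also $\ell_i\geq q+2\geq d_i+2$ by~\eqref{link}. So the $d_i+1$ slots $2,\dots,d_i+2$ are unused, and the claim again follows from~\eqref{slots}.
\end{proof}

\section{A long path has well-separated teeth}\label{teeth}

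We now begin the proof of Theorem~\ref{main}. By Theorem~\ref{codiam}, we may assume that
\begin{equation}\label{thin}
\mbox{\emph{no subgraph of $G-C$ has codiameter at least $k$.}}
\end{equation}
In particular, all cycles in $G-C$ have length less than $2k$. Let $P$ be a path in $G-C$ on at least $10^5k\ln k$ vertices, and let $H$ be its component. We identify the vertices of $P$ with consecutive integers. Put
\[
s=\lceil144\ln k\rceil\qquad\mbox{and}\qquad D=450k+s .
\]
Since $s+7\leq152\ln k$ and $s\leq54k$, we have $(s+7)(25k+D)\leq|P|$. So we can choose $s+7$ subpaths of $P$, each with $25k$ vertices, at pairwise distance at least $D$ along $P$. We call them \emph{stretches}.

A \emph{tooth} is a path that starts at a vertex of $P$, called its \emph{foot}, has no other vertex on $P$, and lies in $H$ except possibly for its last vertex. Suppose a path in $H$ has distinct ends on $P$ and no inner vertex on $P$. By~\eqref{thin}, its ends are less than $2k$ apart on $P$. Hence
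\begin{equation}\label{apart}
\mbox{\emph{teeth with feet in different stretches are disjoint and nonadjacent inside $H$.}}
\end{equation}

\begin{claim}\label{fan}
For each stretch, there are $k-4$ disjoint teeth that have feet in this stretch and end on $C$.
\end{claim}

\begin{proof}
Let $M$ consist of the middle $k$ vertices of the stretch. Let $P_1$ and $P_2$ be the parts of $P$ before and after the stretch. There are $k$ disjoint paths from $M$ to $C\cup P_1\cup P_2$ with no inner vertex in either set.

Suppose three of them end on $P_1$. They lie in $H$. In $H$, contract $M$ to one vertex and $P_1$ to another, keeping parallel edges. Apply Theorem~\ref{three} to the part of $P$ between these two vertices, which has more than $12k$ edges. We get a cycle of length more than $2k$. It extends to a cycle in $H$ by means of subpaths of $M$ and $P_1$, a contradiction.

So at most two of the paths end on $P_1$, and likewise on $P_2$. At least $k-4$ paths end on $C$. Shorten each of them so that it starts at its last vertex on $P$.
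\end{proof}

\begin{claim}\label{inner}
For each stretch, some tooth inside $H$ has its foot in this stretch and ends at a vertex $h$ with $d_H(h)\leq6k$.
\end{claim}

\begin{proof}
Take a maximal tooth inside $H$ with a given foot $p$ in the stretch, and let $h$ be its last vertex. Every neighbor of $h$ in $H$ lies on the tooth or on $P$. At most $2k$ of them lie on the tooth, since $H$ has no cycle of length $2k$ or more. Those on $P$ are at distance less than $2k$ from $p$ along $P$.
\end{proof}

\begin{claim}\label{choose}
Let $k\geq7$. Given $s$ stretches, there are $k-5$ disjoint teeth that have feet in these stretches and end on $C$, such that among any three of the feet, the first and the last are at least $s$ apart.
\end{claim}

\begin{proof}
In each stretch, order the $k-4$ teeth from Claim~\ref{fan} by their feet. Cut this list into groups of $s$ consecutive teeth, where the last group may be smaller. Form a bipartite graph between the groups and $V(C)$, in which each tooth is an edge from its group to its end on $C$.

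This graph has $s(k-4)$ edges and maximum degree at most $s$. By K\"onig's edge-coloring theorem, it has a matching with $k-4$ edges. Keep $k-5$ of the corresponding teeth. They have distinct ends on $C$, so they are disjoint by~\eqref{apart}.

Consider three of their feet. If they are not all in one stretch, then the first and the last are at least $D\geq s$ apart. Otherwise they belong to three different groups of one stretch. The middle group then has $s$ feet, all of which lie between the first and the last.
\end{proof}

\section{One-sided spacing allows few hits}\label{counting}

In this section the probes are just $k+1$ objects with distinct ranks. Each probe $y$ has an integer \emph{foot} $f(y)$. We assume that the feet are distinct and that among any three of them, the first and the last are at least $s$ apart. Then among any $r+1$ feet, the first and the last are at least $s\lfloor r/2\rfloor$ apart. For $r\geq 2$ this is at least $sr/3$. Therefore
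\begin{equation}\label{far}
\mbox{\emph{given a probe $y$ and $r\geq2$ other probes, one of them, $y'$, has $|f(y)-f(y')|\geq sr/6$.}}
\end{equation}

\begin{lemma}\label{count}
Let $\mathcal S$ be a set of pairs $(w,y)$, where $y$ is a probe and $w$ is an integer in an interval $[t,t+T]$. Assume the following.
\begin{enumerate}
\item[(i)] There are no $w$ and $y$ such that both $(w,y)$ and $(w+1,y)$ are in $\mathcal S$.
\item[(ii)] If $(w,y),(w',y')\in\mathcal S$, $w<w'$, and $y'$ has smaller rank than $y$, then $w'-w\geq|f(y)-f(y')|+2$.
\end{enumerate}
If $j$ different probes occur in $\mathcal S$, then $|\mathcal S|\leq\frac78T+j$.
\end{lemma}

\begin{proof}
Order $\mathcal S$ by the first coordinate, breaking ties by increasing rank. A \emph{return} consists of two successive pairs $(w_0,y)$ and $(w_1,y)$ of the same probe. Its \emph{length} is $w_1-w_0$. There are $|\mathcal S|-j$ returns, and by (i) each has length at least $2$.

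Suppose a pair $(w,y')$ of another probe lies between the two pairs of a return. If $y'$ has smaller rank than $y$, then $w_0<w$, and (ii) applies to $(w_0,y)$ and $(w,y')$. If $y'$ has larger rank, then $w<w_1$, and (ii) applies to $(w,y')$ and $(w_1,y)$. In both cases the return has length at least $|f(y)-f(y')|+2$. So the length is at least $3$ if another probe occurs inside the return. By~\eqref{far}, it is at least $sr/6$ if $r\geq2$ other probes do.

Let each return spread weight $1$ evenly over the unit steps from $w_0$ to $w_1$. Fix a unit step. The returns that cover it belong to distinct probes. List them by their starting pairs, from the latest to the earliest. The $(r+1)$st return in this list contains the starting pairs of the $r$ returns listed before it. So the step receives weight at most
\[
\frac12+\frac13+\sum_{r=2}^{k}\frac{6}{sr}\leq\frac56+\frac{6\ln k}{s}\leq\frac78 .
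\]
There are $T$ unit steps, and hence at most $\frac78T$ returns.
\end{proof}

\section{Finishing proof of Theorem~\ref{main}}\label{finish}

We will find $k+1$ independent vertices whose degree sum is at most $|C|+k(k-2)$. This implies both~\eqref{eB} and~\eqref{eJ}.

\medskip
{\bf Case 1:} $3\leq k\leq6$. Let $U$ consist of $k+1$ vertices given by Claim~\ref{inner} for different stretches. By~\eqref{apart}, $U$ is independent, and any two of its vertices are joined in $H$ by a path with more than $D$ vertices. Their degrees in $H$ sum to at most $42k$. So it is enough to show that at most $|C|-42k$ edges join $U$ to $C$.

Call two distinct vertices of $C$ \emph{far} if they are adjacent to two distinct vertices of $U$, one to each. Suppose some two vertices are far. List the neighbors of $U$ on $C$ in cyclic order. Some consecutive pair in this list is far, and a vertex with several neighbors in $U$ is far from the next one. By~\eqref{link}, each arc between a consecutive far pair has length at least $D$. Charge the edges from $U$ to each listed vertex to the arc that follows this vertex. We get at most $|C|-D+7\leq|C|-42k$ edges.

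If no two vertices are far, then at most $\max\{|C|/2,7\}$ edges join $U$ to $C$. Theorem~\ref{three}, applied to $P$ in $G$, gives $|C|\geq(|P|-1)/6>100k$. So the required bound holds again.

\medskip
{\bf Case 2:} $k\geq7$. Let $m=k-5$. Apply Claim~\ref{choose} to $s$ of the stretches, and let $x_1,\dots,x_m$ be the ends of the resulting teeth, in their order on $C$. At each $x_i$ take a best lollipop with base $z_i$. By~\eqref{best} and~\eqref{thin}, $d_i\leq k-1$. The probes are the $m$ tips and six vertices of $H$ given by Claim~\ref{inner} for six further stretches. These $k+1$ probes are independent.

Let $f(y_i)$ be the foot of the tooth that ends at $x_i$. For a probe $y\in V(H)$, let $f(y)$ be the foot of the tooth that ends at $y$. These feet satisfy the assumptions of Section~\ref{counting}. The teeth are disjoint, so
\begin{equation}\label{gain}
\gamma(y,y')\geq|f(y)-f(y')|+1\qquad\mbox{for all distinct probes $y,y'$.}
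\end{equation}

By Claim~\ref{descent}(b) and~\eqref{gain}, the hits on each segment satisfy condition (ii) of Lemma~\ref{count}. A probe outside $C$ has no two consecutive neighbors on $C$, by~\eqref{link}. A probe $z_p$ has none on the $i$th segment for $i\neq p$, because it is not insertible. So on the $i$th segment, condition (i) can fail only for $y_i$, and only if $y_i=z_i$.

One stretch is still unused. By Claim~\ref{fan}, some tooth with its foot there ends at a vertex $x^*\in V(C)-\{x_1,\dots,x_m\}$. By~\eqref{apart}, $g(x^*,x_i)>D$ for all $i$.

\begin{claim}\label{segment}
Let $N_i$ be the number of hits on the $i$th segment. Then $N_i+d_i\leq\ell_i+k+1$. If the segment contains $x^*$, then $N_i+d_i\leq\ell_i+k+1-D/12$.
\end{claim}

\begin{proof}
Suppose first that $y_i\notin V(C)$. Let $r$ be the number of probes other than $y_i$ that hit the segment. If $r\geq2$, then Claim~\ref{descent}(a),~\eqref{gain} and~\eqref{far} give $\ell_i\geq sr/6\geq24r$. So in any case $r+1\leq\ell_i/24+2$. By Lemma~\ref{count},
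\[
N_i+d_i\leq\tfrac78\ell_i+(r+1)+(k-1)\leq\tfrac{11}{12}\ell_i+k+1 .
\]
If the segment contains $x^*$, then $\ell_i>D$ by~\eqref{link}. The claim follows.

Now suppose $y_i=z_i$, so that $d_i=0$. Let $t_1<\dots<t_p$ be the neighbors of $y_i$ on the segment. Put $t_0=0$ and add a dummy hit $(0,y_i)$. Split the hits into \emph{blocks} according to the intervals $[t_0,t_1),\dots,[t_{p-1},t_p)$ and $[t_p,\ell_i]$. The \emph{length} of a block is the difference of the ends of its interval, so the lengths sum to $\ell_i$. Each block contains exactly one hit of $y_i$, and Lemma~\ref{count} applies to its other hits. In particular, if the last block has length $T$, then it contains at most $\frac78T+k+1$ hits.

Consider any other block $[t,t')$, of length $T$, and let $j$ be the number of probes other than $y_i$ that occur in it. If $j=0$, it contains just one hit. Let $j\geq1$. Since $y_i$ has rank $0$ and is adjacent to $t'$, every hit $(w,y)$ in the block with $y\neq y_i$ satisfies
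\[
T\geq t'-w\geq|f(y)-f(y_i)|+2\geq3 .
\]
So these hits lie in $[t,t'-3]$. Also, if $j\geq2$, then $T\geq sj/6\geq24j$ by~\eqref{far}. By Lemma~\ref{count}, the number of hits in the block is at most
\[
1+\tfrac78(T-3)+j\leq\tfrac78T+(j-1)\leq\tfrac{11}{12}T .
\]
Thus each block other than the last has at most $T$ hits, and at most $\frac{11}{12}T$ hits if $T\geq2$. Summing over the blocks and removing the dummy hit, we get $N_i\leq\ell_i+k$. If some block has length at least $D$, we get $N_i\leq\ell_i+k-D/12$.

Finally, suppose $x^*$ is the vertex $w$ of this segment. By~\eqref{link}, $\ell_i-w>D$. By Claim~\ref{one}, $w$ comes after $z_i$, and every neighbor $w'>w$ of $z_i$ on the segment satisfies $w'-w>D$. So the block whose interval contains $w$ has length at least $D$.
\end{proof}

The six probes in $H$ have degree sum at most $36k$ in $H$. By Claim~\ref{segment}, the degree sum in $G$ of all $k+1$ probes is at most
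\[
\sum_{i=1}^m(N_i+d_i)+36k\leq|C|+(k-5)(k+1)-\frac{D}{12}+36k\leq|C|+k(k-2).
\]
This completes the proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{99}
\small

\bibitem{A} A. Ainouche, An improvement of Fraisse's sufficient condition for hamiltonian graphs, \emph{J. Graph Theory} \textbf{16} (1992), 529--543.

\bibitem{B} J. A. Bondy, Longest paths and cycles in graphs of high degree, Research Report CORR 80-16, University of Waterloo, 1980.

\bibitem{BJ} J. A. Bondy, B. Jackson, Long paths between specified vertices of a block, \emph{Ann. Discrete Math.} \textbf{27} (1985), 195--200.

\bibitem{BL} J. A. Bondy, S. C. Locke, Relative lengths of paths and cycles in 3-connected graphs, \emph{Discrete Math.} \textbf{33} (1981), 111--122.

\bibitem{CTY} S. Chiba, M. Tsugaki, T. Yamashita, Degree sum conditions for the circumference of 4-connected graphs, \emph{Discrete Math.} \textbf{333} (2014), 66--83.

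\bibitem{D} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc. (3)} \textbf{2} (1952), 69--81.

\bibitem{F} P. Fraisse, $D_\lambda$-cycles and their applications for Hamiltonian graphs, Thesis, Universit\'e Paris-Sud, 1986.

\bibitem{FJ} P. Fraisse, H. A. Jung, Longest cycles and independent sets in $k$-connected graphs, in \emph{Recent Studies in Graph Theory}, Vishwa, 1989, 114--139.

\bibitem{J} H. A. Jung, Degree bounds for long paths and cycles in $k$-connected graphs, in \emph{Computational Discrete Mathematics}, Lecture Notes in Comput. Sci. \textbf{2122}, Springer, 2001, 56--60.

\bibitem{KLM} A. Kostochka, R. Luo, G. McCourt, A hypergraph analog of Dirac's Theorem for long cycles in 2-connected graphs, {\tt arXiv:2212.14516}, 2022.

\bibitem{MNZ} J. Ma, B. Ning, Z. Zhao, Longest cycles and Dirac-type results in highly connected graphs, {\tt arXiv:2606.03696}, 2026.

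\bibitem{MNZ2} J. Ma, B. Ning, Z. Zhao, Longest cycles intersect linearly in highly connected graphs, {\tt arXiv:2609.20724}, 2026.

\bibitem{N1} Zh. G. Nikoghosyan, Dirac-type generalizations concerning large cycles in graphs, \emph{Discrete Math.} \textbf{309} (2009), 1925--1930.

\bibitem{N2} Zh. G. Nikoghosyan, A note on large cycles in graphs around conjectures of Bondy and Jung, {\tt arXiv:2211.16446}, 2022.

\bibitem{O} O. Ore, Note on Hamilton circuits, \emph{Amer. Math. Monthly} \textbf{67} (1960), 55.

\bibitem{Zh} C.-Q. Zhang, Hamilton cycles in claw-free graphs, \emph{J. Graph Theory} \textbf{12} (1988), 209--216.

\bibitem{Z} Y. Zou, A generalization of a theorem of Jung, \emph{J. Nanjing Normal Univ. Nat. Sci.} \textbf{2} (1987), 8--11.

\end{thebibliography}
\end{document}
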